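\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,bm,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\bt}{{\bm\theta}}

\begin{document}

\title{\bf A short proof of the Khintchine type theorem\\ for systems of small linear forms on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8ex}

\begin{abstract}
Beresnevich, Bernik and Budarina proved a Khintchine type theorem for systems of small linear forms whose coefficients lie on analytic non-degenerate manifolds, with no monotonicity assumption in the convergence case. We give a short proof of this theorem from first principles. The convergence case follows from a measure estimate of the expected order for each individual height, obtained by a single lattice point count. The divergence case is extended to Hausdorff measures by Mass Transference.
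\end{abstract}

\noindent{\small{\em Key words}: Khintchine's theorem, small linear forms, non-degenerate manifolds, quantitative non-divergence, Hausdorff measure}

\medskip

\noindent\emph{AMS Subject classification}: 11J83, 11J13, 11K60

\section{Introduction}

In 1932 Mahler \cite{Mah} conjectured that, for $w>n$, almost no real number $x$ satisfies $|P(x)|<H(P)^{-w}$ for infinitely many integer polynomials $P$ of degree at most $n$. Here $H(P)$ is the largest modulus of a coefficient of $P$. After Sprind\v zuk's proof \cite{Spr}, attention turned to the inequality $|P(x)|<\Psi(H(P))$. For monotonic $\Psi$, Bernik \cite{Bernik} and Beresnevich \cite{Ber99} showed that it has infinitely many solutions for almost no $x$ or for almost all $x$ according as $\sum h^{n-1}\Psi(h)$ converges or diverges. Following the work of Kleinbock and Margulis \cite{KM}, this dichotomy was carried over to non-degenerate manifolds \cite{Ber02,BBKM,BKM}. Monotonicity was later removed from the convergence case by Beresnevich \cite{Ber05} for polynomials and by Budarina and Dickinson \cite{BD} for non-degenerate curves. The subject of this paper is the extension of these results to several linear forms, due to Beresnevich, Bernik and Budarina \cite{BBB}.

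\subsection{Systems of small linear forms}

Let $n\ge m\ge1$. For $1\le j\le m$ let $U_j\subset\R^{d_j}$ be an open ball and let $\vv f_j=(f_{j,0},\dots,f_{j,n})$ be a map from $U_j$ to $\R^{n+1}$. Put $U=U_1\times\dots\times U_m$ and $d=d_1+\dots+d_m$. With a vector $\vv a=(a_0,\dots,a_n)$ we always associate its \emph{height} $|\vv a|=\max_i|a_i|$ and the functions
$$
F_j=a_0f_{j,0}+\dots+a_nf_{j,n}\qquad(1\le j\le m).
$$
Given $\Psi:\N\to[0,+\infty)$, let $\cL(\Psi)$ be the set of $(\vv x_1,\dots,\vv x_m)\in U$ for which
$$
\max_{1\le j\le m}|F_j(\vv x_j)|<\Psi(|\vv a|)
$$
has infinitely many solutions $\vv a\in\Z^{n+1}\setminus\{\vv0\}$. Write $\lambda_d$ for Lebesgue measure on $\R^d$, and let
$$
S_{n,m}(\Psi)=\sum_{h=1}^\infty h^{n-m}\Psi(h)^m.
$$

\subsection{Main results}

Our goal is a short proof of the main result of \cite{BBB}, which is Theorem~2 there.

\begin{theorem}[Beresnevich, Bernik and Budarina]\label{t1}
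Assume that every $\vv f_j$ is analytic and has coordinates linearly independent over $\R$. Then
$$
\lambda_d(\cL(\Psi))=\left\{\begin{array}{cl}
0&\text{if }S_{n,m}(\Psi)<\infty,\\[1ex]
\lambda_d(U)&\text{if }S_{n,m}(\Psi)=\infty\text{ and $\Psi$ is monotonic.}
\end{array}\right.
$$
\end{theorem}

The hypotheses on the maps $\vv f_j$ remain in force throughout. The version of the divergence case for Hausdorff measures, \cite[Theorem~4]{BBB}, is proved in \S\ref{div}.

As we recall in \S\ref{red}, it is enough to treat curves. The convergence case then follows at once from the Borel--Cantelli lemma and the next statement. Since it concerns one height at a time, monotonicity plays no role.

\begin{theorem}\label{t2}
Let $d_1=\dots=d_m=1$. For $h\in\N$ and $\psi>0$ let $\cA(h,\psi)$ be the set of $\vv x\in U$ such that $\max_j|F_j(x_j)|<\psi$ for some integer vector $\vv a$ of height exactly $h$. Then for every $\delta>0$ there are a Borel set $X\subset U$ with $\lambda_m(U\setminus X)<\delta$ and a constant $C$ such that
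$$
\lambda_m\big(X\cap\cA(h,\psi)\big)\le C\,h^{n-m}\psi^m\qquad\text{for all $h$ and $\psi$.}
$$
\end{theorem}

\begin{remark}
In \cite{BBB} the convergence case rests on the theorem of Kleinbock and Margulis, by way of \cite[Theorem~5.2]{Ber12}, and the case $m=1$ is taken from \cite{BD}. The argument is divided among six propositions. The last of them sorts solutions by the sizes of $\Psi$ and of the higher derivatives of $F_j$, and uses essential and inessential domains. We sort solutions by their first derivatives only. One count, in \S\ref{count}, then covers all sizes of these derivatives, all $\psi$ and all $1\le m<n$. The non-divergence estimate that we need is proved in full, so Theorem~\ref{t1} depends on textbook facts only.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Enlarging solution sets and subtracting solutions of equal height are devices of Sprind\v zuk \cite{Spr} and Bernik \cite{Bernik}, also used in \cite{Ber05,BBB,BD}. Lemma~\ref{l1}(b) and Proposition~\ref{p1} are weak forms of results in \cite{KM}. The proof of Proposition~\ref{p1} normalises covolumes as Benoist and Quint do \cite{BQ}; see also \cite{EMM}. It exploits the uniqueness principle behind Harder--Narasimhan filtrations, which de Saxc\'e \cite{Sax} has used to reprove the estimate of \cite{KM}. Lemma~\ref{l2} and Proposition~\ref{p2} correspond to \cite[Propositions~2 and~3]{BBB}. The divergence case follows the plan of \cite{BBB}, which is the method of regular systems and ubiquity \cite{BS,Ber99,BDV}. Our main contribution is the argument of \S\ref{conv}.
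\end{remark}

\section{A non-divergence estimate}

\subsection{Preliminaries}

Cubes are closed, with sides parallel to the axes, and $\Omega=[0,1]^m$. We use two standard facts. A non-zero analytic function on a connected open set vanishes only on a null set. The Wronskian of linearly independent analytic functions on an interval is not identically zero.

\begin{lemma}\label{l1}
Let $E$ be the span of finitely many products $\phi_1(x_1)\cdots\phi_m(x_m)$ of functions analytic on a neighbourhood of $[0,1]$. There is $N\in\N$ such that the following hold for all non-zero $\phi\in E$ and all $a,b,\delta>0$, with implied constants depending on $E$ only.
\begin{itemize}
\item[\rm(a)] On any segment in $\Omega$ parallel to the $x_j$-axis, the set where $|\phi|\le a$ and $|\partial_j\phi|\ge b$ has length $\ll a/b$.
\item[\rm(b)] For any cube $B\subset\Omega$ we have $\lambda_m\{\vv x\in B:|\phi(\vv x)|\le\delta\sup_B|\phi|\}\ll\delta^{1/N}\lambda_m(B)$.
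\end{itemize}
\end{lemma}

\begin{proof}
At each point some derivative of $\phi$, possibly of order zero, is non-zero. By compactness of $\Omega$ and of the unit sphere of $E$, there is $N\ge1$ such that
\begin{equation}\label{jet}
\max_{|\beta|\le N}|\partial^\beta\phi(\vv x)|\gg\sup_\Omega|\phi|\gg\max_{|\beta|\le N+1}\sup_\Omega|\partial^\beta\phi|\qquad(\vv x\in\Omega,\ \phi\in E).
\end{equation}

(a) If $m=1$, then by \eqref{jet} we can cut $[0,1]$ into $O(1)$ intervals, on each of which one of $\phi,\phi',\dots,\phi^{(N)}$ has no zero. By Rolle's theorem $\phi$ has $O(1)$ zeros. For general $m$, apply this to the span of the derivatives of the $j$th factors. It shows that on the given segment $\partial_j\phi$ either vanishes identically or has $O(1)$ zeros. So the segment consists of $O(1)$ pieces on which $\phi$ is monotonic, and each piece contributes at most $2a/b$.

(b) Let $B$ have side $\ell$ and let $\sup_B|\phi|=1$. By Taylor's formula and \eqref{jet}, there is $c=c(E)>0$ such that $\max_{|\beta|\le N}\ell^{|\beta|}|\partial^\beta\phi|>c$ throughout $B$. We may assume that $\delta=c\eta^N$ with $0<\eta\le1$. If $|\phi(\vv x)|\le\delta$, take $\beta$ of least order with $\ell^{|\beta|}|\partial^\beta\phi(\vv x)|>c\eta^{N-|\beta|}$. Then $1\le|\beta|\le N$, and on writing $\partial^\beta=\partial_j\partial^\gamma$ we get
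$$
|\partial^\gamma\phi(\vv x)|\le\delta(\eta\ell)^{-|\gamma|},\qquad|\partial_j\partial^\gamma\phi(\vv x)|>\delta(\eta\ell)^{-|\gamma|-1}.
$$
By (a) for the space $\partial^\gamma E$ and Fubini's theorem, each of the finitely many pairs $(\gamma,j)$ accounts for a subset of $B$ of measure $\ll\eta\ell^m$.
\end{proof}

\begin{lemma}\label{l2}
Let $d_1=\dots=d_m=1$, let $k_1,\dots,k_m\ge0$ be integers and let $W\subset\R^{n+1}$ be a subspace of dimension $k_1+\dots+k_m$. Then for some $\vv x\in U$ the linear forms
$$
\vv a\mapsto F_j^{(i)}(x_j)\qquad(1\le j\le m,\ 0\le i<k_j)
$$
are linearly independent on $W$.
\end{lemma}

\begin{proof}
The functions $F_1$ arising from a basis of $W$ are linearly independent. Choose $x_1$ where their Wronskian is non-zero. The $k_1$ forms with $j=1$ are then independent on $W$, and their common kernel in $W$ has dimension $k_2+\dots+k_m$. Repeat the argument with this kernel and $F_2$, and so on.
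\end{proof}

\subsection{Reduction to curves and standing assumptions}\label{red}

Fibering by curves goes back to Pyartli \cite{Pya}; see \cite{Zhao} for recent developments. The following version is enough for us. Fix $j$ and choose $n+1$ points of $U_j$ whose images under $\vv f_j$ are linearly independent. By Weierstrass' approximation theorem there is a polynomial curve $\gamma:[0,1]\to U_j$ passing so close to them that $\vv f_j\circ\gamma$ has linearly independent coordinates. Their Wronskian is non-zero at some $t_0$, and in particular $\gamma'(t_0)\ne\vv0$. Let $\omega(\vv p)$ be the Wronskian at $t=t_0$ of
$$
t\mapsto\vv f_j\big(\vv p+\gamma(t)-\gamma(t_0)\big).
$$
The function $\omega$ is analytic on $U_j$ and non-zero at $\gamma(t_0)$, hence non-zero almost everywhere. If $\omega(\vv p)\ne0$, then
$$
(t,\vv y)\mapsto\vv p+\vv y+\gamma(t)-\gamma(t_0),\qquad\vv y\perp\gamma'(t_0),
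$$
is an analytic chart near $(t_0,\vv0)$. For each small $\vv y$ we have $\omega(\vv p+\vv y)\ne0$, so the coordinates of $\vv f_j$ are linearly independent as functions of $t$. Countably many products of such charts cover almost all of $U$. As $\cL(\Psi)$ is a Borel set, Fubini's theorem reduces Theorem~\ref{t1} to the case $d_1=\dots=d_m=1$, which we assume until \S\ref{haus}.

Identify $\R^n$ with the hyperplane $a_n=0$ of $\R^{n+1}$. For $k\in\{n,n+1\}$ and $k_1+\dots+k_m=k$, let $G(\vv x)$ be the $k\times k$ matrix of the forms of Lemma~\ref{l2} on $\R^k$. There are finitely many such matrices, even if we allow every ordering of $a_0,\dots,a_n$. By Lemma~\ref{l2} their determinants vanish only on a closed null set. Hence it suffices to prove Theorems~\ref{t1} and~\ref{t2} on a cube that avoids this set. Rescale the cube to $\Omega$, and multiply all the $\vv f_j$, together with $\Psi$ and $\psi$, by a small constant. We may then assume that for some $\Delta>0$
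\begin{equation}\label{norm}
|\det G(\vv x)|\ge\Delta,\qquad|F_j^{(i)}(x_j)|\le|\vv a|\qquad(\vv x\in\Omega,\ 0\le i\le n+1)
\end{equation}
for all these matrices $G$, all $j$ and all $\vv a\in\R^{n+1}$.

\subsection{Lattices with a short vector}

Let $T:\Omega\to\mathrm{GL}_k(\R)$, where $k\ge2$. For a rational subspace $W\subset\R^k$ put
$$
D_W(\vv x)=\|T(\vv x)\vv w_1\wedge\dots\wedge T(\vv x)\vv w_r\|,
$$
where $\vv w_1,\dots,\vv w_r$ is a basis of $W\cap\Z^k$, the norm is Euclidean, and $D_{\{\vv0\}}=1$. We call $W$ \emph{proper} if $0<r<k$. Recall the classical inequality
\begin{equation}\label{sub}
D_{W\cap W'}\,D_{W+W'}\le D_W\,D_{W'}.
\end{equation}
To see it, extend an integer basis of $W\cap W'$ to integer bases of $W$ and $W'$. It then suffices to show that $\|u\|\,\|u\wedge v\wedge v'\|\le\|u\wedge v\|\,\|u\wedge v'\|$ for decomposable $u,v,v'$. After projecting $v$ and $v'$ orthogonally to the factors of $u$, this is just $\|v\wedge v'\|\le\|v\|\,\|v'\|$.

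\begin{proposition}\label{p1}
Let $E$ be as in Lemma~\ref{l1}. Suppose that $T$ has entries in $E$ and that $|\det T|\ge1$ on $\Omega$. Let $B\subset\Omega$ be a cube and let $\xi>0$ be such that $\sup_BD_W\ge\xi^{1/2}$ for all proper $W$. Then
$$
\lambda_m\big\{\vv x\in B:\|T(\vv x)\vv a\|\le\xi^{k-1}\text{ for some }\vv a\in\Z^k\setminus\{\vv0\}\big\}\ll\xi^{\alpha_0}\lambda_m(B),
$$
where $\alpha_0>0$ and the implied constant depend on $E$ and $k$ only.
\end{proposition}

\begin{proof}
We may assume that $\xi\le2^{-k^2}$. Each $D_W^2$ is a polynomial of degree at most $2k$ in the entries of $T$. So Lemma~\ref{l1}(b) applies to all these functions, with $N$ and the constant depending on $E$ and $k$ only. Put
$$
q(r)=r(k-r),\qquad\mu(\vv x)=\min_{W\text{ proper}}D_W(\vv x)^{1/q(\dim W)}.
$$
The minimum is attained because the exterior powers of a lattice are discrete. The inequality $D_W\ge\mu^{q(\dim W)}$ also holds for $W=\{\vv0\}$ and $W=\R^k$. On the set in question $\mu\le\xi$. For $0<\eta\le\xi$ and $0<r<k$, let $Y$ be the set of $\vv x\in B$ at which $\eta/2<\mu(\vv x)\le\eta$ and the minimum is attained at a subspace $W_{\vv x}$ of dimension $r$. It suffices to prove that $\lambda_m(Y)\ll\eta^{1/N}\lambda_m(B)$, and then to sum over $r$ and $\eta=\xi,\xi/2,\xi/4,\dots$

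Write $q=q(r)$. Let $\vv x\in Y$ and let $W\ne W_{\vv x}$ be rational of dimension $r$. Then $W\cap W_{\vv x}$ and $W+W_{\vv x}$ have dimensions $r-s$ and $r+s$ with $s\ge1$. Since $q(r-s)+q(r+s)=2q-2s^2$, inequality \eqref{sub} gives $D_W(\vv x)\ge\mu(\vv x)^{q-2}\ge2^{-q}\eta^{q-2}$. Therefore
\begin{equation}\label{gap}
D_{W_{\vv x}}(\vv x)\le\eta^q<\eta^{q-1/2}<D_W(\vv x).
\end{equation}

Consider the dyadic subcubes $B'$ of $B$ such that $\sup_{B'}D_W<\eta^{q-1/2}$ for some rational $W$ of dimension $r$. By \eqref{gap} and continuity they cover $Y$, and by hypothesis $B$ is not one of them. Let $B'$ be a maximal one, let $W$ be a corresponding subspace, and let $B''$ be the dyadic parent of $B'$. Then $\sup_{B''}D_W\ge\eta^{q-1/2}$. By \eqref{gap}, for every $\vv x\in Y\cap B'$ we have $W_{\vv x}=W$, and so
$$
D_W(\vv x)^2\le\eta\,\sup_{B''}D_W^2.
$$
Lemma~\ref{l1}(b) on $B''$ gives $\lambda_m(Y\cap B')\ll\eta^{1/N}\lambda_m(B')$. The maximal cubes have disjoint interiors, so summing over them completes the proof.
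\end{proof}

\subsection{An application of Proposition~\ref{p1}}

Let $k\in\{n,n+1\}$ and $k\ge2$. A \emph{weight of length $k$} is a $k$-tuple $\bt$ of positive numbers arranged in $m$ blocks
$$
\theta_{j,0}\le\theta_{j,1}\le\dots\le\theta_{j,k_j-1}\qquad(1\le j\le m).
$$
Let $V=V(\bt)$ be the product of its entries and let $R=R(\bt)$ be the ratio of the largest entry to the smallest. Define the parallelepiped
$$
\Pi(\vv x,\bt)=\big\{\vv a\in\R^k:|F_j^{(i)}(x_j)|\le\theta_{j,i}\ \text{ for }1\le j\le m,\ 0\le i<k_j\big\}.
$$

\begin{proposition}\label{p2}
There are $K,\alpha>0$, and for each cube $B\subset\Omega$ there is $c(B)>0$, such that for every weight with $V\le c(B)R$
$$
\lambda_m\big\{\vv x\in B:\Pi(\vv x,\bt)\cap\Z^k\ne\{\vv0\}\big\}\le KV^\alpha\lambda_m(B).
$$
\end{proposition}

\begin{proof}
List the entries of $\bt$ as $\theta_1\le\dots\le\theta_k$, keeping the order within each block. Let $\vv g_1,\dots,\vv g_k$ be the rows of $G$ in the same order, and let $T$ have the rows $(V/\Delta)^{1/k}\theta_i^{-1}\vv g_i$. Then $|\det T|\ge1$, and the entries of $T$ lie in a space $E$ independent of $\bt$. Every $\vv a\in\Pi(\vv x,\bt)$ satisfies
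$$
\|T(\vv x)\vv a\|\le\sqrt k\,(V/\Delta)^{1/k}=:\xi^{k-1}.
$$

Let $0<r<k$. The rows $\vv g_1,\dots,\vv g_r$ consist of an initial segment of each block. By Lemma~\ref{l2} and analyticity, $\sup_B|\langle\vv g_1\wedge\dots\wedge\vv g_r,w\rangle|>0$ for every non-zero decomposable $w\in\bigwedge^r\R^k$. By compactness this supremum is $\gg_B\|w\|$. The exterior product of an integer basis has norm at least $1$. Hence, for every rational $W$ of dimension $r$,
$$
\sup_BD_W\ \gg_B\ \frac{V^{r/k}}{\theta_1\cdots\theta_r}=\prod_{i\le r<l}\Big(\frac{\theta_l}{\theta_i}\Big)^{1/k}\ge R^{1/k}.
$$
On the other hand, $\xi^{1/2}\ll(V/R)^{1/(2k(k-1))}R^{1/k}$, because $R\ge1$. Thus Proposition~\ref{p1} applies once $V/R$ is small enough in terms of $B$.
\end{proof}

\section{The convergence case}\label{conv}

In this section we prove Theorem~\ref{t2}. Fix $\ve=1/(12n^2)$ and $\delta>0$. Implied constants may now depend on $\delta$.

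\subsection{Auxiliary statements}

The point of the next lemma is that the loss $R^\ve$ depends on the shape of the parallelepiped and not on its size.

\begin{lemma}\label{l3}
There is a Borel set $X\subset\Omega$ with $\lambda_m(\Omega\setminus X)<\delta$ such that, uniformly for all $\vv x\in X$ and all weights $\bt$,
\begin{itemize}
\item[\rm(a)] if $\Pi(\vv x,\bt)$ contains a non-zero integer point, then $R^\ve V\gg1$;
\item[\rm(b)] the number of integer points in $\Pi(\vv x,\bt)$ is $\ll1+R^\ve V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<c\le c(\Omega)$. Call a weight \emph{special} if $R^\ve V=c$ and the ratios of its entries are powers of $2$. There are $\ll(t+1)^{n+1}$ special weights with $R=2^t$. Let $X$ be the set of $\vv x$ such that no $\Pi(\vv x,\bt)$ with $\bt$ special contains a non-zero integer point. By Proposition~\ref{p2},
$$
\lambda_m(\Omega\setminus X)\ll\sum_{t\ge0}(t+1)^{n+1}(c\,2^{-\ve t})^\alpha\ll c^\alpha
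$$
with constants independent of $c$ and $\delta$. Choose $c$ so that this measure is less than $\delta$.

Put $c'=2^{-n-2}c$ and suppose that $R^\ve V\le c'$. After rounding the entries of $\bt$ up to powers of $2$ we have $R^\ve V\le c$. Multiplying them by a common factor $\ge1$ then gives a special weight. This proves (a).

For (b), cut $\Pi=\Pi(\vv x,\bt)$ into $L^k$ translates of $L^{-1}\Pi$, where $L=\lceil2(R^\ve V/c')^{1/k}\rceil$. Two points of the same piece differ by a point of $\Pi(\vv x,2\bt/L)$, and we have just seen that this set contains no non-zero integer point. So $\Pi$ contains at most $L^k$ integer points.
\end{proof}

Fix $h$ and $\psi$, and put
$$
\tau=\psi/h,\qquad p=h^{n-m}\psi^m=h^n\tau^m.
$$
There is nothing to prove if $p>1$, so assume that $\tau\le h^{-n/m}$. It is enough to consider vectors $\vv a$ with $a_n=|\vv a|=h$. Indeed, we may change the sign of $\vv a$, let each coordinate play the role of $a_n$ in turn, and intersect the resulting $n+1$ sets $X$.

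By a \emph{solution} we mean a pair $(\vv x,\vv a)\in X\times\Z^{n+1}$ with $a_n=|\vv a|=h$ and $|F_j(x_j)|<h\tau$ for all $j$. Its \emph{type} is the vector $\vv r=(r_1,\dots,r_m)$ determined by
$$
r_j\in\{1,8^{-1},8^{-2},\dots\},\qquad r_j/8<\max\{\tau,\,|F_j'(x_j)|/h\}\le r_j.
$$
Let $\cA_{\vv r}$ be the set of $\vv x$ that occur in solutions of type $\vv r$.

\begin{proposition}\label{p3}
Uniformly in $h$, $\psi$ and $\vv r$ we have $\lambda_m(\cA_{\vv r})\ll p\,(\min_jr_j)^{1/6}$.
\end{proposition}

Since $\min_jr_j\le(r_1\cdots r_m)^{1/m}$, the sum of these bounds over all types is $\ll p$. Thus Proposition~\ref{p3} implies Theorem~\ref{t2}.

To prove it, assume that $\cA_{\vv r}\ne\emptyset$ and relabel so that $r_1\le\dots\le r_m$. Given $\vv a$, let $\sigma_j(\vv a)$ be the set of $x_j\in[0,1]$ at which $|F_j|<h\tau$ and $\max\{\tau,|F'_j|/h\}>r_j/8$. Every solution $(\vv x,\vv a)$ of type $\vv r$ has $\vv x\in\prod_j\sigma_j(\vv a)$, and
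\begin{equation}\label{len}
\lambda_1(\sigma_j(\vv a))\ll\tau/r_j.
\end{equation}
This bound is trivial if $\tau>r_j/8$, and otherwise it is Lemma~\ref{l1}(a).

\subsection{The case $m=n$}

Take the matrix $G$ with $(k_1,\dots,k_m)=(2,1,\dots,1)$. By \eqref{norm}, any solution of type $\vv r$ satisfies $h=|\vv a|\ll|G(\vv x)\vv a|\le hr_1$. Hence $r_j\gg1$ for all $j$. There are $\ll h^n$ vectors $\vv a$, so \eqref{len} gives $\lambda_m(\cA_{\vv r})\ll h^n\tau^m\ll p\,r_1^{1/6}$.

\subsection{The case $m<n$}\label{count}

\noindent\emph{Step 1: the derivatives are not too small.} We claim that
\begin{equation}\label{low}
h^n(r_1\cdots r_m)^2\gg r_1^{1/6}.
\end{equation}
Put $w=r_1r_2$ if $m\ge2$ and $w=r_1$ if $m=1$. Since $r_j^2\ge w$ for $j\ge3$, we have $(r_1\cdots r_m)^2\ge w^{\max\{m,2\}}\ge w^n$. Consider the weight of length $n+1$ with the blocks
$$
h(\tau,r_1,1,\dots,1),\quad h(\tau,r_2),\quad(h\tau),\ \dots,\ (h\tau),
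$$
of which only the first is present if $m=1$. Here and below the string of ones, possibly empty, fills the weight up to its length. This can be done because $m+2\le n+1$. We have $V=h^{n+1}\tau^mw$ and $R\le1/\tau$. By \eqref{norm}, a solution $(\vv x,\vv a)$ of type $\vv r$ has $\vv a\in\Pi(\vv x,\bt)$. So Lemma~\ref{l3}(a) and the bound $\tau\le h^{-n/m}$ give
$$
1\ll h^{n+1}\tau^{m-\ve}w\le h^{1+n\ve}w.
$$
Hence $h\gg w^{-1/(1+n\ve)}\ge w^{n\ve-1}$. Therefore $h^nw^n\gg w^{n^2\ve}\ge r_1^{2n^2\ve}=r_1^{1/6}$, which proves \eqref{low}.

\medskip

\noindent\emph{Step 2: counting in a cell.} Put
$$
s_1=r_1^{2/3},\qquad s_j=r_j\quad(j\ge2),\qquad u_j=\max\{\tau,s_j^2\}\quad(j\ge1).
$$
Note that $r_1^2\le u_j\le s_j\le1$ and that each $1/s_j$ is an integer. Cut $\Omega$ into equal rectangular cells with sides $s_1,\dots,s_m$. Fix a cell $J$ that meets $\cA_{\vv r}$, and a point $\vv y\in J\cap X$. If $(\vv x,\vv a)$ is a solution of type $\vv r$ with $\vv x\in J$, then Taylor's formula and \eqref{norm} give
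$$
|F_j(y_j)|\le h(\tau+r_js_j+s_j^2)\le3hu_j,\qquad|F_1'(y_1)|\le h(r_1+s_1)\le2hs_1.
$$
All these vectors $\vv a$ have the same last coordinate. So their differences are points of $\Z^n$ lying in $\Pi(\vv y,\bt)$, where $\bt$ is now the weight of length $n\ge m+1$ with the blocks
$$
6h(u_1,s_1,1,\dots,1),\quad(6hu_2),\ \dots,\ (6hu_m).
$$
For this weight $R^\ve\le r_1^{-2\ve}\le r_1^{-1/6}$. Also, as $s_1^3=r_1^2$, we get from \eqref{low} that
$$
V=(6h)^ns_1u_1\cdots u_m\ge h^ns_1^3s_2^2\cdots s_m^2=h^n(r_1\cdots r_m)^2\gg r_1^{1/6}.
$$
By Lemma~\ref{l3}(b), the number of such vectors $\vv a$ is
\begin{equation}\label{num}
\ll1+R^\ve V\ll r_1^{-1/6}\,h^ns_1u_1\cdots u_m.
\end{equation}

\medskip

\noindent\emph{Step 3: the measure.} By \eqref{len}, the proportion of the $j$th side of $J$ occupied by $\sigma_j(\vv a)$ is
$$
\ll\min\Big\{1,\frac{\tau}{r_js_j}\Big\}\le\frac{s_j}{r_j}\min\Big\{1,\frac{\tau}{s_j^2}\Big\}=\frac{s_j}{r_j}\cdot\frac{\tau}{u_j}.
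$$
Multiply these $m$ bounds together, and then by \eqref{num}. The numbers $u_j$ cancel, and we obtain
$$
\frac{\lambda_m(\cA_{\vv r}\cap J)}{\lambda_m(J)}\ll r_1^{-1/6}\,h^n\tau^m\,\frac{s_1^2}{r_1}=p\,r_1^{1/6}.
$$
Summing over the cells proves Proposition~\ref{p3}. This establishes Theorem~\ref{t2} and the convergence case of Theorem~\ref{t1}.\qed

\section{The divergence case}\label{div}

Besides the divergence case of Theorem~\ref{t1}, we prove the following extension from \cite{BBB}. A \emph{dimension function} is a continuous increasing function $g$ on $(0,+\infty)$ that tends to $0$ at $0$, and $\cH^g$ is the associated Hausdorff measure.

\begin{theorem}[Beresnevich, Bernik and Budarina]\label{t3}
Let the maps $\vv f_j$ be as in Theorem~\ref{t1}, with any $d_1,\dots,d_m$, and let $\Psi$ be monotonic. Let $g$ be a dimension function for which $\tilde g(r)=r^{m-d}g(r)$ is increasing and $r^{-m}\tilde g(r)$ is non-increasing, and put $\tilde g(0)=0$. Then
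$$
\cH^g(\cL(\Psi))=\cH^g(U)\qquad\text{if}\qquad\sum_{h=1}^\infty h^n\,\tilde g\big(\Psi(h)/h\big)=\infty.
$$
\end{theorem}

\subsection{Ubiquity}

We keep the assumptions of \S\ref{red} and measure distances in the supremum norm. For $t\in\N$ let $\rho_t=2^{-t(n+1)/m}$. Let $Z_t$ be the finite set of $\vv z\in\Omega$ such that $F_1(z_1)=\dots=F_m(z_m)=0$ for some integer vector $\vv a$ with $0<|\vv a|\le2^t$.

\begin{lemma}\label{l4}
Let $B\subset\Omega$ be a cube. For all large $t$ there is a set $Y_t\subset Z_t$ with $\#Y_t\asymp\rho_t^{-m}\lambda_m(B)$ such that the balls of radius $\rho_t$ about its points are disjoint and lie in $B$. The implied constants do not depend on $B$.
\end{lemma}

\begin{proof}
Write $Q=2^t$ and $\rho=\rho_t$, so that $Q^{n+1}\rho^m=1$. Let $\vv x\in B$. The $(Q+1)^{n+1}$ integer vectors with $0\le a_i\le Q$ give points $(F_j(x_j))_j$ of $[-Q,Q]^m$. By comparing volumes, two of these points are at most $4Q\rho$ apart. Hence there is an integer vector $\vv a$ with
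$$
0<|\vv a|\le Q,\qquad|F_j(x_j)|\le4Q\rho\quad(1\le j\le m).
$$
Let $0<\eta<1$ and let $t$ be large. If $|F_j'(x_j)|\le\eta Q$ for some $j$, then $\vv a\in\Pi(\vv x,\bt)$ for the weight of length $n+1$ whose $j$th block is $Q(4\rho,\eta,1,\dots,1)$ and whose other blocks are $(4Q\rho)$. Here $V=4^m\eta$, while $R\to\infty$ as $t\to\infty$. Fix $\eta$, independently of $B$, so that $mK(4^m\eta)^\alpha\le\frac14$. By Proposition~\ref{p2}, for large $t$ these points $\vv x$ occupy at most a quarter of $B$. So do the points within $9\rho/\eta$ of the boundary of $B$.

For any other $\vv x\in B$, \eqref{norm} gives $|F_j'|\ge\eta Q/2$ within distance $8\rho/\eta$ of $x_j$, provided that $t$ is large. So each $F_j$ has a zero within that distance of $x_j$. Thus half of $B$ is covered by balls of radius $8\rho/\eta$ about those points of $Z_t\cap B$ that are at least $\rho$ from the boundary of $B$. Take for $Y_t$ a maximal subset of these points with mutual distances greater than $2\rho$.
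\end{proof}

Given positive numbers $\Phi=(\phi_t)_{t\in\N}$, let $\Lambda(\Phi)$ be the set of $\vv x\in\Omega$ whose distance from $Z_t$ is at most $\phi_t$ for infinitely many $t$.

\begin{proposition}\label{p4}
If $\sum_t(\phi_t/\rho_t)^m=\infty$, then $\Lambda(\Phi)$ has full measure in $\Omega$.
\end{proposition}

\begin{proof}
Replacing $\phi_t$ by $\min\{\phi_t,\rho_t\}$ preserves the divergence, so assume that $p_t:=(\phi_t/\rho_t)^m\le1$. Fix a cube $B\subset\Omega$, and for large $t$ let $E_t\subset B$ be the union of the balls of radius $\phi_t$ about the points of $Y_t$. Then $\lambda_m(E_t)\asymp p_t\lambda_m(B)$. For $s\le t$, each ball of $E_s$ meets $\ll1+(\phi_s/\rho_t)^m$ balls of $E_t$. Therefore
$$
\lambda_m(E_s\cap E_t)\ll\big(2^{-(n+1)(t-s)}+p_s\big)\,p_t\,\lambda_m(B).
$$
Let $t_1$ be arbitrarily large, and choose $t_2$ so that $P=\sum_{t=t_1}^{t_2}p_t\ge1$. By the Cauchy--Schwarz inequality, with $s$ and $t$ running from $t_1$ to $t_2$,
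$$
\lambda_m\Big(\bigcup_tE_t\Big)\ge\frac{\big(\sum_t\lambda_m(E_t)\big)^2}{\sum_{s,t}\lambda_m(E_s\cap E_t)}\gg\frac{P^2}{P+P^2}\,\lambda_m(B)\gg\lambda_m(B).
$$
Hence $\lambda_m(\Lambda(\Phi)\cap B)\gg\lambda_m(B)$ uniformly in $B$. Lebesgue's density theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}: divergence}

Let $S_{n,m}(\Psi)=\infty$. If $\Psi$ is non-decreasing, it eventually exceeds a positive constant, and we may replace it by that constant. So assume that $\Psi$ is non-increasing, and hence positive. We claim that
\begin{equation}\label{inc}
\Lambda(\Phi)\subset\cL(\Psi)\qquad\text{for}\quad\phi_t=2^{-t-1}\Psi(2^t).
\end{equation}
Indeed, if $\vv x$ is within $\phi_t$ of a point of $Z_t$, then by \eqref{norm} the corresponding $\vv a$ satisfies
$$
|F_j(x_j)|\le|\vv a|\,\phi_t<\Psi(2^t)\le\Psi(|\vv a|)\qquad(1\le j\le m).
$$
If $\vv x\in\Lambda(\Phi)$, then either infinitely many different $\vv a$ arise in this way, or one $\vv a$ arises for infinitely many $t$. In the second case all $F_j(x_j)$ vanish, so every non-zero integer multiple of $\vv a$ satisfies the required inequality. This proves \eqref{inc}. By Cauchy condensation $\sum_t(\phi_t/\rho_t)^m=\infty$, and Proposition~\ref{p4} finishes the proof of Theorem~\ref{t1}.\qed

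\subsection{Proof of Theorem~\ref{t3}}\label{haus}

We use the following result of Beresnevich and Velani \cite[Theorem~2]{BV}.

\medskip

\noindent\textbf{Mass Transference Principle:} {\it Let $f$ be a dimension function such that $r^{-m}f(r)$ is monotonic, and let $B(\vv z_i,r_i)$ be balls in $\R^m$ with $r_i\to0$. If $\limsup_iB(\vv z_i,f(r_i)^{1/m})$ has full Lebesgue measure in $\R^m$, then $\cH^f(B\cap\limsup_iB(\vv z_i,r_i))=\cH^f(B)$ for every ball $B$.}

\medskip

The function $r^{-d}g(r)=r^{-m}\tilde g(r)$ has a limit in $(0,+\infty]$ as $r\to0$. If the limit is finite, then $\cH^g$ is a multiple of $\lambda_d$ and $S_{n,m}(\Psi)=\infty$, so Theorem~\ref{t1} applies. Assume that it is infinite. It is enough to show that $\cH^g(\cL(\Psi))=\infty$. For non-decreasing $\Psi$ this again follows from Theorem~\ref{t1}, so let $\Psi$ be non-increasing and positive.

We may also assume that $\tilde g$ is a dimension function. For if $\tilde g$ does not tend to $0$ at $0$, we can replace it by the concave function $r^{1/2}+\sum_hh^{-2}\min\{1,hr/\Psi(h)\}$. This keeps all the assumptions and decreases $g$ near $0$. Finally, $\tilde g(2r)\le2^m\tilde g(r)$. Hence the charts and rescalings of \S\ref{red} affect neither the divergence of the sum nor the property of having infinite measure.

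First let $d_1=\dots=d_m=1$, and work on $\Omega$ with $\phi_t$ as in \eqref{inc}. Cauchy condensation gives $\sum_t\tilde g(\phi_t)\rho_t^{-m}=\infty$. By Proposition~\ref{p4}, almost every point of $\Omega$ lies within $\tilde g(\phi_t)^{1/m}$ of $Z_t$ for infinitely many $t$. So the Mass Transference Principle applies with $f=\tilde g$ to the balls $B(\vv z+\vv b,\phi_t)$, where $t\in\N$, $\vv z\in Z_t$, $\vv b\in\Z^m$ and $|\vv b|\le t$. Taking $B$ in the interior of $\Omega$ we get $\cH^{\tilde g}(\Lambda(\Phi))=\infty$. By \eqref{inc}, $\cH^{\tilde g}(\cL(\Psi))=\infty$.

In general, use a product of the charts of \S\ref{red}, with coordinates $(\vv t,\vv y)\in\R^m\times\R^{d-m}$. By the case just proved, the slice of $\cL(\Psi)$ at each small $\vv y$ has infinite $\cH^{\tilde g}$-measure. Given a cover of $\cL(\Psi)$ in this chart by cubes of radii $r_i$, let $\Sigma(\vv y)$ be the sum of $\tilde g(r_i)$ over the cubes that meet $\R^m\times\{\vv y\}$. Then
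$$
\int\Sigma(\vv y)\,d\vv y\ll\sum_ir_i^{d-m}\tilde g(r_i)=\sum_ig(r_i).
$$
Along any sequence of covers with $\sup_ir_i\to0$ we have $\Sigma(\vv y)\to\infty$ for all small $\vv y$. By Fatou's lemma $\sum_ig(r_i)\to\infty$, and so $\cH^g(\cL(\Psi))=\infty$.\qed

\end{document}
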